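# Selection and estimation in generalized additive coefficient models without restricted eigenvalue conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efficient methods for high-dimensional regression owe their fast rates to restricted eigenvalue conditions, which fail for genetic markers in strong linkage disequilibrium. In sparse linear regression, computational hardness stands in the way of removing these conditions. We show that in the generalized additive coefficient model (GACM) this obstacle disappears once the nonzero coefficient functions are linearly independent. We give a stepwise procedure which, for a fixed number $s$ of relevant covariates among $p$, makes $O(\log n)$ passes over the data. Correlations involving the irrelevant covariates are unrestricted. The procedure returns exactly $s$ covariates, and these reproduce every relevant covariate with mean squared error $O\{\log(pn)/n\}$, the optimal order for $p\ge n$. The refitted estimator attains the minimax rate and is uniformly close to the oracle estimator, even when consistent selection is impossible. All constants are polynomial in $s$. Without linear independence, the same selection task cannot be performed in time $(np)^{o(s)}$ under the exponential time hypothesis.

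## 1. Introduction

A regression model for gene–environment interaction lets the effect of each genetic marker depend on the environment. Let $Y$ be a response, $T=(T_1,\dots,T_p)^{\mathrm T}$ a vector of markers, and $X=(X_1,\dots,X_d)^{\mathrm T}$ a vector of environmental factors. The GACM [Xue and Yang (2006); Ma, Carroll, Liang and Xu (2015)] is

$$
E(Y\mid X,T)=\mu\{\eta(X,T)\},\qquad 
\eta(X,T)=\sum_{\ell=1}^p\alpha_\ell(X)T_\ell,\qquad 
\alpha_\ell(x)=\alpha_{\ell0}+\sum_{k=1}^d\alpha_{\ell k}(x_k), \tag{1}
$$

where $\mu$ is a known inverse link. The set $S=\{\ell:\alpha_\ell\ne0\}$ has $s$ elements. Ma et al. (2015) asked (i) how to find $S$, (ii) how to estimate the coefficient functions and (iii) how to make inference on their shapes. They used the adaptive group Lasso, followed by a refit.

In genetic data, neighboring markers are often almost identical, and a marker may be close to a linear combination of several others. The available theory excludes such designs. Penalized estimators need sparse eigenvalue or compatibility conditions [Meier, van de Geer and Bühlmann (2009); Huang, Horowitz and Wei (2010); Klopp and Pensky (2015)]. So do forward selection [Cheng, Honda and Zhang (2016)] and debiased inference [Gregory, Mammen and Wahl (2021)]. Ma et al. (2015) state an eigenvalue condition only for the relevant covariates. Consistent selection needs more, as an exact copy of a relevant marker shows.

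The difficulty is partly computational. Exhaustive search needs no such conditions, but it fits about $p^s$ models. In linear regression with a general design, the squared prediction error of the Lasso can be of order $n^{-1/2}$ [Dalalyan, Hebiri and Lederer (2017)]. Under a standard complexity assumption, no polynomial-time method with sparse output avoids the restricted eigenvalue [Zhang, Wainwright and Jordan (2014)]. The positive results of Kelner, Koehler, Meka and Rohatgi (2021, 2023) use other properties of a Gaussian design, namely small treewidth or few outlying eigenvalues.

We show that the interactions themselves remove this difficulty. To see why, let $X$ and $T$ be independent, and suppose that a set $B$ of covariates has been fitted. The unexplained part of $\eta$ has mean square

$$
\sum_{\ell,\ell'\in S}R_{\ell\ell'}G_{\ell\ell'}=\operatorname{tr}(RG). \tag{2}
$$

Here $R$ is the Gram matrix of the residuals of $T_S$ on $T_B$, and $G$ is the Gram matrix of the functions $\alpha_\ell$. A greedy method can stall only if (2) is much smaller than the sum of its diagonal terms. The usual theory prevents this by a condition on $R$. But (2) is symmetric, so a condition on $G$ works equally well, and $G$ does not depend on the markers. In linear regression $G$ has rank one. In the GACM it is generically nonsingular.

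Two problems remain. Greedy selection returns too many covariates, and the error in the fitted functions is much larger than the differences between markers that we wish to resolve. We handle both by alternating forward steps with a reduction to $s$ covariates. Only those $s$ receive a rich spline basis, and each round halves the error until it reaches the parametric order.

The closest earlier work is on joint sparse recovery. It is known there that a coefficient matrix of full rank permits noiseless recovery from any identifiable dictionary. This can be done by the MUSIC subspace method [Schmidt (1986); Feng and Bresler (1996)] or by rank-aware pursuit [Davies and Eldar (2012)]; Lee, Bresler and Junge (2012) treat noise. In that setting every response is observed at every design point, and the span of the observed responses must be close to the signal span. In (1), each subject supplies one noisy response in one environment, so no such span is observed. Obozinski, Wainwright and Jordan (2011) showed that diverse coefficients help the multivariate group Lasso, under an irrepresentability condition. We borrow the subspace test from MUSIC and barycentric spanners from Awerbuch and Kleinberg (2008). Our analysis of the greedy steps follows the pattern of Natarajan (1995), Das and Kempe (2011) and Elenberg et al. (2018).

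Section 2 gives the selection procedure, its guarantee and the lower bounds. Section 3 treats estimation and inference after selection. Section 4 allows arbitrary main effects, and Section 5 discusses limitations. Regularity conditions and proofs are in the Appendix.

## 2. Stepwise variable selection

We observe $n$ independent copies of $(Y,X,T)$, with $X\in[0,1]^d$ and $T\in[-1,1]^p$. Put $\Sigma=E(TT^{\mathrm T})$ and $\Lambda=\log(pn)$. The matrix $\Sigma$ is unknown and may be singular. A known number $M\ge4$, which may grow with $n$, bounds $s$, $d$ and the constants in conditions (C1)–(C4) of the Appendix. The component functions have smoothness $r\ge3/2$.

We write $P_n$ for the sample average and $|\cdot|$ for the Euclidean or Frobenius norm. The population, empirical and Lebesgue $L_2$ norms are $\|\cdot\|$, $\|\cdot\|_n$ and $\|\cdot\|_2$. For a vector or matrix $\theta$ with $p$ rows, let $\|\theta\|_\Omega^2=\operatorname{tr}(\theta^{\mathrm T}\Omega\theta)$. Its support is the set of its nonzero rows. The coordinate vectors of $\mathbb R^p$ are $e_1,\dots,e_p$.

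The indices $1,\dots,p$ may be divided into known blocks. We write $\operatorname{bd}(\Sigma)$ for the block diagonal part of $\Sigma$, and $\theta_K$ for $\theta$ with the rows outside block $K$ set to zero.

**Assumption 1.** $\Sigma\succeq M^{-1}\operatorname{bd}(\Sigma)$. For each block $K$, the matrix $(\int\alpha_\ell\alpha_{\ell'}\,dx)_{\ell,\ell'\in S\cap K}$ has smallest eigenvalue at least $M^{-1}$.

**Remark 1.** The main case is a single block. The first requirement is then empty, and the second is quantitative linear independence. It holds generically. If the first $s$ cosine coefficients of each $\alpha_{\ell1}$ receive independent $N(0,\tau^2)$ perturbations, the eigenvalue is at least $\tau^2u^2/s$ with probability at least $1-2.35u$ [Sankar, Spielman and Teng (2006)]. With several blocks, such as chromosomes, covariates in different blocks may have identical or constant coefficient functions.

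### 2.1. Spline approximation

Let $\mathcal G_N$ be the space of additive splines of order $q\ge r$ with $N$ equal intervals in each coordinate. Constants denoted by $C$ depend only on $r$ and $q$. There is one tuning parameter, $\kappa$.

**Assumption 2.** $\kappa$ is the smallest power of two exceeding $M^{C_0}$, where $C_0$ is a sufficiently large constant depending only on $r$ and $q$. Moreover, $\kappa^8\Lambda\le n^{2/3}$.

Let $N_1$ be the largest power of two not exceeding $n^{1/3}$. Let $\phi$ be a Lebesgue orthonormal basis of $\mathcal G_\kappa$, and let $\psi$ be one for its orthogonal complement in $\mathcal G_{N_1}$. Set

$$
\nu=\kappa^4\Lambda/n,\qquad \Omega=\Sigma+\nu I,\qquad \widehat\Omega=P_n(TT^{\mathrm T})+\nu I .
$$

We use the negative quasi-likelihood $Q(h,y)=\int_0^h\{\mu(u)-y\}\,du$. For a set $A$ of covariates, define the profile loss

$$
L_A(\theta)=\min_{\operatorname{supp}\omega\subset A}P_nQ(h_{\theta,\omega},Y)+\frac\nu2|\theta|^2,\qquad 
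h_{\theta,\omega}=T^{\mathrm T}\theta\phi(X)+T^{\mathrm T}\omega\psi(X). \tag{3}
$$

### 2.2. Forward steps

Given a loss $L$ and a set $B$, let $\hat\theta$ minimize $L$ over matrices supported on $B$. Let $\nabla_jL$ be row $j$ of the gradient. Let $\hat d_j$ be the $\widehat\Omega$-distance from $e_j$ to the span of $\{e_i:i\in B\}$. A *forward step* adds to $B$ the index $j\notin B$ that maximizes

$$
|\nabla_jL(\hat\theta)|/\hat d_j .
$$

The following deterministic result is the basis of the method.

**Proposition 1.** Let $\Omega$ be any positive definite matrix with $\Omega\succeq\gamma_1\operatorname{bd}(\Omega)$, and let $d_j$ be the $\Omega$-distance from $e_j$ to the span of $\{e_i:i\in B\}$. Let $\theta^*$ have support $S$ and rows $\theta^*_\ell$. Suppose that in each block the Gram matrix of the vectors $\theta^*_\ell/|\theta^*_\ell|$, $\ell\in S$, has smallest eigenvalue at least $\gamma_2$. Put $\gamma=\gamma_1\gamma_2$.

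(i) Every $\theta$ supported on $B$ satisfies
$$\gamma\sum_{\ell\in S}d_\ell^2|\theta^*_\ell|^2\le\|\theta-\theta^*\|_\Omega^2.$$

(ii) Suppose that, for every $j$, the restriction of $L$ to matrices supported on $B\cup S\cup\{j\}$ has Hessian between $m\|\cdot\|_\Omega^2$ and $m'\|\cdot\|_\Omega^2$. Put $z_j=|\nabla_jL(\hat\theta)|/d_j$ for $j\notin B$. Then adding $j$ lowers the minimum of $L$ by at least $z_j^2/(2m')$. If $L(\hat\theta)>L(\theta^*)$, then
$$\max_{j\notin B}z_j^2\ge\frac{2m\gamma}{s}\{L(\hat\theta)-L(\theta^*)\}.$$

### 2.3. The selection procedure

Start with $A_0=\emptyset$ and put $a_t=2^{-t}/M$. For $t=1,2,\dots$, as long as $a_t\ge\kappa\sqrt\nu$, perform the following round. Distances and projections in $\mathbb R^p$ refer to $\widehat\Omega$.

1. Starting from $B=A_{t-1}$, take $\kappa$ forward steps for the loss $L_{A_{t-1}}$, stopping early if no index is left. Let $\hat\theta$ be the final fit.
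2. For each block $K$, regard $\hat\theta_K$ as a linear map into $(\mathbb R^p,\|\cdot\|_{\widehat\Omega})$. Keep its left singular vectors with singular value above $M^{-3}$. Let $U$ be the span of the vectors kept from all blocks.
3. Let $\mathcal C_t=\{j:\operatorname{dist}(e_j,U)\le a_tM^{-3}\}$, and let $u_j$ be the projection of $e_j$ on $U$.
4. Choose $A_t\subset\mathcal C_t$ so that $\{u_j:j\in A_t\}$ is linearly independent and every $u_j$, $j\in\mathcal C_t$, is a combination of these vectors with coefficients in $[-2,2]$.

The set in step 4 is a barycentric spanner. In dimension $s$ it can be found with $O\{s^2\log(2s)\}$ linear searches over the candidates [Awerbuch and Kleinberg (2008)]. The outputs $\widehat S$ and $\widehat{\mathcal C}$ are the sets $A_t$ and $\mathcal C_t$ of the last round.

A marker cannot be distinguished from a near copy of itself. We therefore measure the quality of a set $A$ of size $s$ by

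$$
\delta(A)=\min_{W\in[-2,2]^{s\times s}}\ \max_{\ell\in S}\|T_\ell-(WT_A)_\ell\| .
$$

Let $\delta_*=\min\{\delta(A):|A|=s,\ A\ne S\}$ and $\epsilon_n=2\kappa^3(\Lambda/n)^{1/2}$.

**Theorem 1.** Under conditions (C1)–(C4) and Assumptions 1 and 2, the following hold with probability at least $1-1/n$.

(i) $|\widehat S|=s$ and $\delta(\widehat S)\le\epsilon_n$. In particular, $\widehat S=S$ if $\delta_*>\epsilon_n$.

(ii) $S\subset\widehat{\mathcal C}$, and every $T_j$ with $j\in\widehat{\mathcal C}$ lies within $M^C\epsilon_n$ of the span of $T_S$ in the norm $\|\cdot\|$.

(iii) If the covariates are genotypes in the sense of (C5), there is a signed permutation matrix $W$ with $\max_{\ell\in S}\|T_\ell-(WT_{\widehat S})_\ell\|\le M^C\epsilon_n$.

On this event the procedure takes at most $\kappa\log_2n$ forward steps. Each consists of one scan of the covariates, at cost $np(M\kappa)^C$, and one convex fit with at most $(M\kappa)^Cn^{1/3}$ parameters. The cost is thus linear in $p$ and polynomial in $s$.

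For fixed $M$, part (iii) says that, up to allele coding, each selected marker disagrees with its relevant marker on a fraction $O(\Lambda/n)$ of the population. Part (ii) gives a confidence set containing all the relevant markers.

### 2.4. Lower bounds

The next theorem concerns binary responses with the logistic link.

**Theorem 2.**

(i) Take any sequence of models satisfying (C1)–(C4) and Assumption 1, with one block and fixed $M$, for which $n\delta_*^2\to0$. There is a second such sequence, with a larger fixed $M$, the same covariate distribution and a different set $S$, such that the total variation distance between the two samples tends to zero.

(ii) If $16\le p\le e^n$, there are $p$ models with $s=1$, a common covariate distribution and an absolute constant $M$, with the following properties. Every selected singleton satisfies $\delta(\widehat S)^2\ge\log p/(2n)$ with probability at least $1/2$ under one of them. Every estimator satisfies $\|\hat\eta-\eta\|^2\ge\log p/(4n)$ with probability at least $1/2$ under one of them.

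(iii) Assume the randomized exponential time hypothesis. If Assumption 1 is dropped, no algorithm with running time $F(M)(np)^{o(s)}$, for any function $F$, achieves conclusion (i) of Theorem 1 with probability $2/3$.

For fixed $M$ and every design covered by part (i), the procedure therefore selects exactly at a separation $\delta_*^2$ within a factor $O(\Lambda)$ of what any method needs. By part (ii), this factor cannot be removed in general when $p\ge n$.

## 3. Estimation and inference after selection

### 3.1. Final and oracle estimators

Fix a power of two $N\le n^{1/3}$. The final estimator $\hat\alpha$ minimizes $P_nQ\{T_{\widehat S}^{\mathrm T}g(X),Y\}$ over $g\in\mathcal G_N^s$, using the same sample. Put $\hat\eta=T_{\widehat S}^{\mathrm T}\hat\alpha(X)$. The oracle estimator $\hat\alpha^{\mathrm{OR}}$ is defined in the same way with $S$ in place of $\widehat S$.

**Theorem 3.** Under the conditions of Theorem 1, with probability at least $1-2/n$,

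$$
\|\hat\eta-\eta\|^2\le M^C\{N/n+N^{-2r}+\epsilon_n^2\}, \tag{4}
$$

$$
\sup_x|\hat\alpha(x)-W^{\mathrm T}\hat\alpha^{\mathrm{OR}}(x)|\le M^C\{\epsilon_n+N\Lambda/n\}, \tag{5}
$$

where $W$ attains $\delta(\widehat S)$. Under (C5), $W$ may be taken to be the signed permutation in Theorem 1(iii).

For fixed $M$ and $N\asymp n^{1/(2r+1)}$, the bound (4) has order

$$
n^{-2r/(2r+1)}+\frac{\log p}{n}.
$$

This is the minimax rate, by Stone (1982) and Theorem 2(ii).

**Remark 2.** Linear dependence can be allowed at a computational price. Suppose that $\eta=\sum_a\alpha_a(X)\,b_a^{\mathrm T}T$, where each $b_a$ has at most $k\le M$ nonzero entries and $\ell_1$ norm at most one. Suppose that the conditions hold, with one block, when the scores $b_a^{\mathrm T}T$ play the role of the relevant covariates. If the functions in (1) span a space of dimension $s-k+1$, such a representation arises by choosing a basis among them and rescaling.

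Apply the procedure to all such scores with coefficients in $n^{-1}\mathbb Z$, using their number, at most $(3pn)^k$, as the dimension in Assumption 2. Condition (C2) passes to linear combinations. Rounding changes $\eta$ by at most $n^{-1/2}$, which the proofs allow. Hence (4) holds for the enlarged problem. The exponent of $p$ in the running time is one plus the rank deficiency.

### 3.2. Simultaneous confidence bands

Under (C5), suppose that a band centered at $\hat\alpha^{\mathrm{OR}}_\ell$ covers $\alpha_\ell$ with some probability. Center it instead at the estimate for the matching selected marker, with the matching sign, and widen it by the right side of (5). Its coverage probability falls by at most $2/n$.

For fixed $M$, the added width is $o\{(N/n)^{1/2}\}$ if $\Lambda=o(N)$ and $N\Lambda^2=o(n)$. It is then negligible against the standard error of the spline estimator. Inference on the shape of an interaction thus survives the selection of a wrong marker.

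## 4. Arbitrary main effects

Complex traits may have a very large number of main effects. With the identity link and independence of genes and environment, these need no model. Suppose that $X$ and $T$ are independent, $|Y|\le1$, $|\alpha_\ell|\le1$, and

$$
E(Y\mid X,T)=m_0(T)+\sum_{\ell\in S}\alpha_\ell(X)T_\ell ,
$$

where $m_0$ is arbitrary. Let $\chi$ be a vector of $J\le n$ functions bounded by one, and put $\theta^*_\ell=\operatorname{cov}\{\alpha_\ell(X),\chi(X)\}$. Suppose that these vectors are nonzero for $\ell\in S$, and that after normalization their Gram matrix has smallest eigenvalue at least $\gamma>0$.

Set $\nu=1/n$. Starting from the empty set, take $k=\lceil(s/\gamma)\log n\rceil$ forward steps for

$$
L(\theta)=\tfrac12P_n\big|Y\{\chi(X)-P_n\chi\}-\theta^{\mathrm T}T\big|^2+\tfrac\nu2|\theta|^2 .
$$

**Theorem 4.** For every distribution of $T$ and $n\ge3$, the resulting set $B$ satisfies, with probability at least $1-1/n$,

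$$
\sum_{\ell\in S}|\theta^*_\ell|^2\min_v\|T_\ell-v^{\mathrm T}T_B\|_n^2\le\frac{CJk\Lambda}{\gamma n},
$$

where $C$ is an absolute constant.

This result needs no smoothness, no lower bound on effect sizes and no eigenvalue condition, even on $T_S$.

## 5. Discussions

In the GACM, the eigenvalue condition that makes selection tractable can be moved from the covariates to the coefficient functions. For fixed $M$, the resulting rates are optimal. The powers of $M$ are not optimized, and the value of $\kappa$ used in the proofs is conservative. We have not studied finite-sample performance.

The best dependence on the smallest eigenvalue in Assumption 1 is open, and it matters when interactions are weak. We also do not know whether Theorem 4 extends to nonlinear links.

## Appendix

### A.1. Assumptions

Let $\varepsilon=Y-\mu(\eta)$.

**(C1)** $M^{-1}\le\mu'\le M$, the function $\mu'$ is $M$-Lipschitz, and $E(e^{u\varepsilon}\mid X,T)\le e^{M^2u^2/2}$ for all $u$.

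**(C2)** $X$ has a density $f\le M$, and $M^{-1}\Sigma\preceq f(x)E(TT^{\mathrm T}\mid X=x)\preceq M\Sigma$ for all $x$.

**(C3)** $1\le s\le M$, $d\le M$, $|\alpha_{\ell0}|\le M$, and each $\alpha_{\ell k}$ has Hölder norm of order $r\ge3/2$ at most $M$.

**(C4)** $\Sigma_{SS}\succeq M^{-1}I$.

The last condition is used only where stated.

**(C5)** $T\in\{-1,0,1\}^p$. Each nonconstant $T_\ell$, $\ell\in S$, takes each of the three values with conditional probability at least $1/M$ given the other relevant covariates.

Only the values of $\mu$ on the range of $\eta$ affect the model. The logistic link therefore satisfies (C1) after linear continuation beyond a bound for $|\eta|$. Condition (C2) holds whenever the conditional density of $X$ given $T$ lies in $[M^{-1},M]$, whatever the law of $T$. Condition (C4) concerns only the relevant covariates, as in Ma et al. (2015).

Below, $a\lesssim b$ means $a\le M^Cb$ with $C$ **not depending on $C_0$**. A quantity that is $\lesssim1/\kappa$ can therefore be made smaller than any fixed negative power of $M$. For Remark 2, we allow $\eta=\sum_\ell\alpha_\ell T_\ell+\eta_0$ with $|\eta_0|\le n^{-1/2}$.

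Let $\Pi_N$ be the Lebesgue projection on $\mathcal G_N$. We use the standard facts

$$
\dim\mathcal G_N\lesssim N,\qquad \|g\|_\infty^2\lesssim N\|g\|_2^2\quad(g\in\mathcal G_N),\qquad \|\alpha_\ell-\Pi_N\alpha_\ell\|_\infty\lesssim N^{-r}. \tag{A.1}
$$

They follow from the univariate statements [de Boor (2001); Douglas, Dupont and Wahlbin (1975)], since centered functions of different coordinates are orthogonal.

Except in Sections A.3 and A.7, $\theta^*$ has rows $\theta_\ell^*=\int\alpha_\ell\phi\,dx$. By (A.1) and Assumption 1, $|\theta^*|\lesssim1$, and in each block the Gram matrix of its nonzero rows is at least $(2M)^{-1}I$. Proposition 1 thus applies with $\gamma\gtrsim1$.

### A.2. Preliminary lemmas

Call $A$ *regular* if $|A|\le s$ and $\Sigma_{AA}\succeq(16M^3)^{-1}I$. The empty set is regular.

**Lemma A.1.** Suppose that $|A|=s$, $W\in[-2,2]^{s\times s}$ and $\max_\ell\|T_\ell-(WT_A)_\ell\|\le1/(2M)$. Then $A$ is regular, and $W^{-1}$ has operator norm at most $2M$.

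*Proof.* For a unit vector $c$, (C4) gives
$$\|c^{\mathrm T}WT_A\|\ge M^{-1/2}-\sqrt s/(2M)\ge M^{-1/2}/2.$$
Hence $W\Sigma_{AA}W^{\mathrm T}\succeq I/(4M)$. The two claims follow because $W$ has operator norm at most $2s$ and $\Sigma_{AA}\preceq sI$. ∎

Let $\mathcal H_A=\{h_{0,\omega}:\operatorname{supp}\omega\subset A\}$, viewed as a space of vectors of sample values. Let $h^\perp$ be the residual of $h$ after projection on $\mathcal H_A$ in the inner product $P_n\{\mu'(\eta)hh'\}$. This map does not depend on the responses, and $\|h^\perp\|_n\le M\|h\|_n$.

**Lemma A.2.** With probability at least $1-1/n$, the following hold for all regular $A$ and all $B$ with $|B|\le2\kappa$.

(a) For nonzero $(\theta,\omega)$ supported on $B$ and $A$, respectively,
$$\frac1{2M}\le\frac{\|h_{\theta,\omega}\|_n^2+\nu|\theta|^2}{\|\theta\|_\Omega^2+\|\omega\|_\Sigma^2}\le2M .$$

(b) For each power of two $N\le N_1$, the empirical projection of $\varepsilon$ on $\{T_A^{\mathrm T}g(X):g\in\mathcal G_N^{|A|}\}$ has squared norm $\lesssim(N+\Lambda)/n$.

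(c) The empirical projection of $\varepsilon$ on $\{h_{\theta,0}^\perp:\operatorname{supp}\theta\subset B\}$ has squared norm $\lesssim\nu$.

*Proof.* There are at most $e^{C\kappa\Lambda}$ pairs $(A,B)$. Fix one. By (C2), the ratio in (a) lies in $[M^{-1},M]$ when $\|\cdot\|_n$ is replaced by $\|\cdot\|$. Let $\Xi$ be the matrix of the quadratic form $\|h_{\theta,\omega}\|^2+\nu|\theta|^2$, and put
$$y=\Xi^{-1/2}(T_B\otimes\phi,\ T_A\otimes\psi).$$
Then $Eyy^{\mathrm T}\preceq I$. By (A.1), regularity and Assumption 2,
$$|y|^2\lesssim\kappa^2/\nu+N_1\lesssim n/(\kappa^2\Lambda).$$

The matrix Bernstein inequality [Tropp (2012)] shows that $(P_n-E)yy^{\mathrm T}$ has operator norm above $1/2$ with probability at most $2\dim(y)\exp(-cn/\sup|y|^2)$. Here $n/\sup|y|^2\gtrsim\kappa^2\Lambda$, so a union bound proves (a).

Conditionally on the covariates, the projection of $\varepsilon$ on a fixed space of dimension $D$ has squared empirical norm at most $CM^2(D+u)/n$ with probability $1-e^{-u}$. This follows from (C1) and a $1/2$-net of the unit sphere. For (b), take $D\lesssim N$ and $u=Cs\Lambda$. For (c), take $D\lesssim\kappa^2$ and $u=C\kappa\Lambda$. ∎

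We work on this event in the rest of this section and in Sections A.4 and A.6. Part (a) has three consequences.

First, since $1\in\mathcal G_\kappa$, every $v$ with at most $2\kappa$ nonzero entries satisfies
$$(2M)^{-1}\|v\|_\Omega^2\le\|v\|_{\widehat\Omega}^2\le2M\|v\|_\Omega^2. \tag{A.2}$$

Second, since $\nu\le\kappa^{-4}$, every regular $A$ and $g\in\mathcal G_{N_1}^{|A|}$ satisfy
$$\|g\|_2\lesssim\|T_A^{\mathrm T}g\|_n\lesssim\|g\|_2. \tag{A.3}$$

Third, for regular $A$ and on any support of size at most $2\kappa$,
$$(2M^2)^{-1}\|\cdot\|_\Omega^2\le\nabla^2L_A\le2M^2\|\cdot\|_\Omega^2. \tag{A.4}$$
Indeed, (C1) gives these bounds for the joint Hessian in $(\theta,\omega)$, relative to the block diagonal form $\|\theta\|_\Omega^2+\|\omega\|_\Sigma^2$. They pass to its Schur complement.

The next lemma shows that the noise in the rich part of the fit contributes only a parametric term to the profile score.

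**Lemma A.3.** Let $A$ be regular. Suppose that for each $\ell\in S$ there is $v_\ell$ supported on $A$ with $\|e_\ell-v_\ell\|_\Omega\le a$. Then, for every $\Delta$ with at most $2\kappa$ nonzero rows,
$$|\langle\nabla L_A(\theta^*),\Delta\rangle|\lesssim(\sqrt\nu+a/\kappa)\|\Delta\|_\Omega .$$

*Proof.* Let $\tilde h$ be the fit in (3) at $\theta^*$, and let $h=h_{\Delta,0}$. Then
$$\langle\nabla L_A(\theta^*),\Delta\rangle=-P_n[\{Y-\mu(\tilde h)\}h]+\nu\langle\theta^*,\Delta\rangle .$$
The last term is $\lesssim\sqrt\nu\|\Delta\|_\Omega$ in absolute value, and $\|h\|_n\lesssim\|\Delta\|_\Omega$.

*Approximation error.* Put $g_\ell=(\Pi_{N_1}-\Pi_\kappa)\alpha_\ell$. Then $\eta=h_{\theta^*,0}+h_0+\rho$, where $h_0=\sum_\ell(v_\ell^{\mathrm T}T)g_\ell\in\mathcal H_A$ and
$$\rho=\sum_{\ell\in S}\{(e_\ell-v_\ell)^{\mathrm T}T\}g_\ell+\sum_{\ell\in S}T_\ell(\alpha_\ell-\Pi_{N_1}\alpha_\ell)+\eta_0 .$$
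By (A.1), (A.2) and $r\ge3/2$, we have $\|\rho\|_n\lesssim a/\kappa+n^{-1/2}$.

Let $\bar u$ minimize $P_nQ(\eta+u,Y)$ over $u\in\mathcal H_A$, and put $\bar h=\eta+\bar u$. The residuals of both $\tilde h$ and $\bar h$ are empirically orthogonal to $\mathcal H_A$. Since $\tilde h-\bar h+\rho\in\mathcal H_A$,
$$P_n[\{\mu(\tilde h)-\mu(\bar h)\}(\tilde h-\bar h+\rho)]=0 .$$
By (C1), $\|\tilde h-\bar h\|_n\le M^2\|\rho\|_n$. It remains to bound $P_n[\{Y-\mu(\bar h)\}h]$.

*Noise.* The score equation gives $M^{-1}\|\bar u\|_n^2\le P_n(\varepsilon\bar u)$. Lemma A.2(b) then gives $\|\bar u\|_n^2\lesssim(N_1+\Lambda)/n$. By (A.1) and (A.3),
$$\|\bar u^2\|_n\le\|\bar u\|_\infty\|\bar u\|_n\lesssim N_1^{1/2}(N_1+\Lambda)/n\lesssim(\Lambda/n)^{1/2},$$
because $N_1^3\le n$ and $N_1\Lambda\le n$.

Write $Y-\mu(\bar h)=\varepsilon-\mu'(\eta)\bar u-R$, where $|R|\le M\bar u^2$. By the score equation we may replace $h$ by $h^\perp$, and then the middle term vanishes. Thus
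$$P_n[\{Y-\mu(\bar h)\}h]=P_n(\varepsilon h^\perp)-P_n(Rh^\perp).$$
Both terms are $\lesssim\sqrt\nu\|h\|_n$ in absolute value, the first by Lemma A.2(c). ∎

### A.3. Proof of Proposition 1

Let $\mathcal P$ be the $\Omega$-orthogonal projection onto the complement of the span of $\{e_i:i\in B\}$, so that $d_j=\|\mathcal Pe_j\|_\Omega$. Fix a block $K$. Let $R$ and $G$ be the Gram matrices of the vectors $\mathcal Pe_\ell$ and $\theta_\ell^*$, respectively, for $\ell\in S\cap K$. We have $\mathcal P\theta_K=0$, $R\succeq0$ and $G\succeq\gamma_2\operatorname{diag}G$. Therefore
$$\|(\theta^*-\theta)_K\|_\Omega^2\ge\|\mathcal P\theta^*_K\|_\Omega^2=\operatorname{tr}(RG)\ge\gamma_2\sum_{\ell\in S\cap K}d_\ell^2|\theta_\ell^*|^2 .$$
Summing over blocks proves (i).

For (ii), the rows of $\nabla L(\hat\theta)$ indexed by $B$ vanish. The direction $(\mathcal Pe_j)c^{\mathrm T}$ is supported on $B\cup\{j\}$, has norm $d_j|c|$, and has directional derivative $\langle\nabla_jL,c\rangle$. Optimizing over $c$ gives a decrease of at least $z_j^2/(2m')$.

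Put $\Delta=\theta^*-\hat\theta$ and $D=L(\hat\theta)-L(\theta^*)>0$. Strong convexity gives
$$-\langle\nabla L(\hat\theta),\Delta\rangle\ge D+\tfrac m2\|\Delta\|_\Omega^2\ge(2mD)^{1/2}\|\Delta\|_\Omega .$$
By (i) and the Cauchy–Schwarz inequality, the left side is at most
$$\sum_{\ell\in S\setminus B}z_\ell d_\ell|\theta_\ell^*|\le\Big(\max_{j\notin B}z_j\Big)(s/\gamma)^{1/2}\|\Delta\|_\Omega .$$
Comparing the two bounds proves (ii). ∎

### A.4. Proof of Theorem 1

We prove by induction that after round $t$ we have $|A_t|=s$ and $S\subset\mathcal C_t$, and that each $j\in\mathcal C_t$ admits a vector $v_j$ with

$$
\operatorname{supp}v_j\subset A_t,\qquad v_j\in[-2,2]^p,\qquad \|e_j-v_j\|_\Omega\le a_t. \tag{A.5}
$$

At the start of round $t$, the set $A=A_{t-1}$ is regular. There are also vectors $v_\ell$ supported on $A$ with $\|e_\ell-v_\ell\|_\Omega\lesssim a_t$ for $\ell\in S$. For $t=1$, take $v_\ell=0$. For $t>1$, use the induction hypothesis and Lemma A.1.

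*Step 1.* Since $\sqrt\nu\le a_t/\kappa$, Lemma A.3 gives
$$|\langle\nabla L_A(\theta^*),\Delta\rangle|\lesssim(a_t/\kappa)\|\Delta\|_\Omega \tag{A.6}$$
on supports of size at most $2\kappa$. All supports below have at most $\kappa+2s+1\le2\kappa$ elements.

The matrix $\sum_{\ell\in S}v_\ell\theta_\ell^{*\mathrm T}$ is supported on $A$, and its distance from $\theta^*$ is $\lesssim a_t$. By (A.4) and (A.6), the initial excess of $L_A$ over $L_A(\theta^*)$ is $\lesssim a_t^2$.

By (A.2), a forward step chooses an index with $z_j^2\ge(2M)^{-2}\max_iz_i^2$. By Proposition 1 and (A.4), each step multiplies the positive part of the excess by at most $1-M^{-C}$. After $\kappa$ steps, the excess is $\lesssim a_t^2/\kappa^2$. Strong convexity and (A.6) now give
$$\|\hat\theta-\theta^*\|_\Omega\lesssim a_t/\kappa .$$

*Step 2.* By Assumption 1 and (A.2),
$$\zeta:=\max_K\|(\hat\theta-\theta^*)_K\|_{\widehat\Omega}\lesssim a_t/\kappa,$$
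so $\zeta<M^{-3}$. The map $\theta_K^*$ has rank $|S\cap K|$. By (C4) and (A.2), its nonzero singular values are at least $(4M^3)^{-1/2}\ge2M^{-3}$.

Weyl's inequality shows that exactly $|S\cap K|$ singular vectors are kept. It also shows that the truncated version of $\hat\theta_K$ is within $2\zeta$ of $\theta_K^*$ in operator norm. Vectors from different blocks have disjoint supports, so $\dim U=s$.

*Step 3.* For $\ell\in S\cap K$, there is $w_\ell$ with $\theta_K^*w_\ell=e_\ell$ and $|w_\ell|\le(2M)^{1/2}$. Applying the truncated map to $w_\ell$ gives
$$\operatorname{dist}(e_\ell,U)\le2\zeta(2M)^{1/2}\le a_tM^{-3}.$$
Hence $S\subset\mathcal C_t$. The vectors $u_\ell$, $\ell\in S$, span $U$, since for every unit vector $c$,
$$\Big\|\sum_{\ell\in S}c_\ell u_\ell\Big\|_{\widehat\Omega}\ge(\sqrt2M)^{-1}-\sqrt s\,a_tM^{-3}>0 .$$

*Step 4.* It follows that $|A_t|=s$. For $j\in\mathcal C_t$, let $v_j$ hold the coefficients of $u_j$ in the spanner. Then $\|e_j-v_j\|_{\widehat\Omega}\le(1+2s)a_tM^{-3}$, and (A.2) gives (A.5). This completes the induction.

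Assumption 2 ensures that at least one round is performed. In the last round, $a_t<2\kappa\sqrt\nu=\epsilon_n$. This proves (i).

By Lemma A.1, each coordinate of $T_{\widehat S}$ is within $M^C\epsilon_n$ of the span of $T_S$. Together with (A.5), this proves (ii).

For (iii), let $j\in\widehat S$ and choose $c$ with $\|T_j-c^{\mathrm T}T_S\|\lesssim\epsilon_n$. Write $[y]$ for the distance from $y$ to $\mathbb Z$, so that $E[c^{\mathrm T}T_S]\lesssim\epsilon_n$. For nonconstant $T_\ell$, condition on the other relevant covariates and compare the values $T_\ell=0$ and $T_\ell=1$. By (C5), this gives $[c_\ell]\lesssim\epsilon_n$. By (C4) at most one relevant covariate is constant, and it equals $\pm1$. The same bound then follows for its coefficient.

Rounding $c$ gives an integer vector $c'$ with $\|T_j-c'^{\mathrm T}T_S\|\lesssim\epsilon_n\lesssim1/\kappa$. If $\sum_\ell|c'_\ell|\ge2$, then fixing at most two nonconstant covariates, given the rest, shows that $P(|c'^{\mathrm T}T_S|\ge2)\ge M^{-2}$. This is impossible since $|T_j|\le1$. So $T_j$ is within $M^C\epsilon_n$ of zero or of some $\pm T_\ell$. Regularity of $\widehat S$ excludes zero, and it prevents two selected covariates from matching the same $\ell$. ∎

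### A.5. Proof of Theorem 2

For one observation, the Kullback–Leibler divergence between two logistic models is at most $\|\eta-\eta'\|^2/8$.

(i) Let $A$ and $W$ attain $\delta_*$, and put $\eta'=\sum_{\ell\in S}\alpha_\ell(X)(WT_A)_\ell$. Its coefficient functions are $W^{\mathrm T}\alpha$. By Lemma A.1, for large $n$ this model has support $A$ and satisfies the conditions with a larger fixed $M$. The divergence between the samples is $O(n\delta_*^2)$, and Pinsker's inequality applies.

(ii) Let the $T_j$ be independent signs with $P(T_j=-1)=\pi=\log p/(4n)$. Let $X$ be uniform and independent of $T$. In model $j$, put $\eta=T_j$. For $j\ne k$,
$$\|T_j-T_k\|^2=8\pi(1-\pi)\ge4\pi,\qquad \min_w\|T_j-wT_k\|^2=1-(1-2\pi)^4\ge2\pi .$$
The divergences between samples are at most $n\pi=(\log p)/4$. By Fano's inequality, every rule for identifying $j$ errs with probability at least $1/2$ in some model. Apply this to the selected index, and to the index whose covariate is closest to $\hat\eta$.

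(iii) We use the splitting argument of Pătraşcu and Williams (2010). Under the hypothesis, one-in-three satisfiability with $m$ clauses needs randomized time $2^{\Omega(m)}$. This follows from the sparsification lemma [Impagliazzo, Paturi and Zane (2001)] and the standard linear-size reduction from 3-SAT.

Split the at most $3m$ variables into $s$ nearly equal groups. Let $\xi$ be a uniformly chosen clause with probability $1/2$, and a uniformly chosen group otherwise. Create one covariate for each group and each assignment of that group which makes at most one literal true in every clause. This covariate is one if $\xi$ is that group, or is a clause in which the assignment makes a literal true. Otherwise it is zero. Thus $p\le s2^{\lceil3m/s\rceil}$.

Generate $n=m^3$ observations with $\eta\equiv1$ and an independent uniform $X$. A satisfying assignment gives $s$ disjoint indicators that sum to one. Model (1) then holds with $\alpha_\ell\equiv1$ on $S$. Conditions (C1)–(C4) hold with $M$ depending only on $s$, and Assumption 2 holds for large $m$.

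Suppose that $|\widehat S|=s$ and $\delta(\widehat S)\le\epsilon_n=O_s(1/m)$. Every value of $\xi$ has probability at least $1/(2m)$. Hence some linear combination of $T_{\widehat S}$ equals $1+o(1)$ at every value of $\xi$.

Evaluating it at the groups shows that $\widehat S$ contains one assignment from each group, with coefficient $1+o(1)$. Evaluating it at the clauses shows that the combined assignment is satisfying, which can be checked directly. A running time of $F(M)(np)^{o(s)}$ would therefore give time $O(2^{cm})$ for every $c>0$, a contradiction. ∎

### A.6. Proof of Theorem 3

Put $T'=WT_{\widehat S}$ and $D=T'-T_S$, for either choice of $W$. Each coordinate of $D$ has population norm $\lesssim\epsilon_n$, and by (A.2) also empirical norm $\lesssim\epsilon_n$. By Lemma A.1, (A.3) holds with $T'$ in place of $T_A$.

Let $\eta^\circ=T'^{\mathrm T}\Pi_N\alpha$. Then $\eta^\circ-\eta$ is $\lesssim\epsilon_n+N^{-r}$ in both norms. The score equation and (C1) give
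$$M^{-1}\|\hat\eta-\eta^\circ\|_n^2\le P_n[\{Y-\mu(\eta^\circ)\}(\hat\eta-\eta^\circ)].$$
By Lemma A.2(b),
$$\|\hat\eta-\eta^\circ\|_n\lesssim\{(N+\Lambda)/n\}^{1/2}+\epsilon_n+N^{-r}.$$
Now (A.3) and (C2) give (4).

The same argument applies to the oracle, with $D=0$. Together with (A.1), it gives
$$\|\hat\alpha^{\mathrm{OR}}\|_\infty\lesssim1+N^{1/2}[\{(N+\Lambda)/n\}^{1/2}+N^{-r}]\lesssim1 .$$

For (5), we need two further bounds. With probability at least $1-1/n$,
$$P_n\{1(X_k\in I)(1+|\varepsilon|)|v^{\mathrm T}T|\}\lesssim\|v^{\mathrm T}T\|/N+\Lambda/n, \tag{A.7}$$
$$P_n\{1(X_k\in I,\ X_{k'}\in I')\}\lesssim N^{-2}. \tag{A.8}$$
These hold for all $k\ne k'$, all knot intervals $I,I'$, and all $v\in[-3,3]^p$ with at most $s+1$ nonzero entries.

To verify (A.7), note that (C2) and the Cauchy–Schwarz inequality give
$$E\{1(X_k\in I)|v^{\mathrm T}T|\}\lesssim\|v^{\mathrm T}T\|/N.$$
By (C1), the $j$th moment of the summand in (A.7) is at most $j!M^{Cj}$ times this expectation. Apply Bernstein's inequality on a grid of mesh $1/n$, which contains at most $e^{Cs\Lambda}$ such vectors. Rounding costs $\lesssim1/n$. Bernstein's inequality also gives (A.8), since $f\le M$ and $N\le n^{1/3}$.

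Write $\hat\alpha=W^{\mathrm T}\alpha'$ and $\Delta=\alpha'-\hat\alpha^{\mathrm{OR}}$. The two score equations give
$$P_n\{w\,(T'^{\mathrm T}\Delta)(T'^{\mathrm T}g)\}=P_n(R^{\mathrm T}g)\qquad\text{for all }g\in\mathcal G_N^s. \tag{A.9}$$
Here $w\in[M^{-1},M]$ is a difference quotient of $\mu$, and
$$R=\{Y-\mu(T'^{\mathrm T}\hat\alpha^{\mathrm{OR}})\}T'-\{Y-\mu(T_S^{\mathrm T}\hat\alpha^{\mathrm{OR}})\}T_S .$$
We have $|R|\lesssim(1+|\varepsilon|)|D|$. Put $\beta=\epsilon_n+N\Lambda/n$. By (A.7), $P_n\{1(X_k\in I)|R|\}\lesssim\beta/N$.

Decompose $\Delta=\sum_k\Delta_k(x_k)$ orthogonally, placing the constant in $\Delta_1$. Piecewise polynomials satisfy
$$\sum_I\sup_I|\Delta_k|\lesssim N\|\Delta_k\|_2. \tag{A.10}$$
Taking $g=\Delta$ in (A.9) and using (A.3) therefore gives $\|\Delta\|_2\lesssim\beta$.

Now fix $k$, and let $g$ in (A.9) run through the B-splines in $x_k$, multiplied by coordinate vectors. Move the terms involving $\Delta_{k'}$, $k'\ne k$, to the right side, and multiply by $N$. The B-spline coefficients $c$ of $\Delta_k$ then satisfy $Hc=z$. By (A.8), (A.10) and the bounds just obtained, every entry of $z$ is $\lesssim\beta$ in absolute value.

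When the coefficients are ordered by knot, $H$ has half-bandwidth at most $qs$. By (A.3) and the stability of B-splines, its spectrum lies in $[M^{-C},M^C]$. Demko, Moss and Smith (1984) show that a positive definite matrix with spectrum in $[a,b]$ and half-bandwidth $h$ satisfies
$$|(H^{-1})_{ij}|\le\frac2a\left(\frac{\sqrt{b/a}-1}{\sqrt{b/a}+1}\right)^{|i-j|/h}.$$
The absolute row sums of $H^{-1}$ are therefore $\lesssim1$. Hence $\|\Delta_k\|_\infty\lesssim\beta$. Summing over $k$ and multiplying by $W^{\mathrm T}$ proves (5). ∎

### A.7. Proof of Theorem 4

The Hessian of $L$ is exactly $\|\cdot\|_{\widehat\Omega}^2$. Apply Proposition 1 with $\widehat\Omega$ and one block. Since $0\le L(\theta^*)$ and $L(0)\le2J$,
$$L(\hat\theta)-L(\theta^*)\le2J(1-\gamma/s)^k\le2J/n .$$

By independence, $\xi=Y\{\chi(X)-E\chi\}-\theta^{*\mathrm T}T$ has conditional mean zero given $T$. Its entries are bounded by four. Apply the projection bound in the proof of Lemma A.2 to each of its $J$ coordinates and each support of size at most $k+s$. Hoeffding's inequality also gives $|P_n\chi-E\chi|^2\le CJ\Lambda/n$, and $\nu|\theta^*|^2\le sJ/n$.

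Thus, with probability at least $1-1/n$, every $\Delta$ with such a support satisfies
$$|\langle\nabla L(\theta^*),\Delta\rangle|\le C(Jk\Lambda/n)^{1/2}\|\Delta\|_{\widehat\Omega}.$$
Expanding the quadratic $L$ at $\theta^*$ gives $\|\hat\theta-\theta^*\|_{\widehat\Omega}^2\le CJk\Lambda/n$. Proposition 1(i) completes the proof, because $\min_v\|T_\ell-v^{\mathrm T}T_B\|_n\le\hat d_\ell$. ∎
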